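\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\CA{{\mathcal A}} \newcommand\CE{{\mathcal E}}
\newcommand\CF{{\mathcal F}} \newcommand\CG{{\mathcal G}}
\newcommand\CH{{\mathcal H}} \newcommand\CK{{\mathcal K}}
\newcommand\CL{{\mathcal L}} \newcommand\CO{{\mathcal O}}
\newcommand\CP{{\mathcal P}}
\newcommand\fb{{\mathfrak b}} \newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}} \newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}} \newcommand\fu{{\mathfrak u}}
\newcommand\FN{{\mathfrak N}} \newcommand\FNt{\widetilde{\FN}}
\newcommand\BBC{{\mathbb C}} \newcommand\BBP{{\mathbb P}}
\newcommand\BBZ{{\mathbb Z}}
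\newcommand\Gbar{\overline{G}} \newcommand\Tbar{\overline{T}}
\newcommand\Pbar{\overline{P}} \newcommand\Yt{\widetilde{Y}}
\newcommand\KG{K^{\Gbar}}
\newcommand\CHIJ{{\mathcal H}^{IJ}} \newcommand\XIJ{X^{IJ}}
\newcommand\Wex{W_{\mathrm{ex}}}
\newcommand\bR{{\mathbf R}} \newcommand\bL{{\mathbf L}}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk} \DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand\id{\mathrm{id}}

\begin{document}

\title[Generalized Steinberg varieties]{A short computation of the
equivariant $K$-theory of generalized Steinberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglass and R\"ohrle identified the equivariant $K$-group of the
generalized Steinberg variety $\XIJ$ with the subspace $C_{w_I}\CH C_{w_J}$
of the extended affine Hecke algebra. We give a short proof of their
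theorem, integrally and in its original generality. Jacobson--Morozov
parabolic subgroups show that the comparison map is onto, and a count of
ranks over the center of $\CH$ shows that it is one-to-one. The case of the
nilpotent cone is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible representations of a split reductive $p$-adic group that
have a non-zero Iwahori-fixed vector correspond to the simple modules of a
specialization of an extended affine Hecke algebra $\CH$. Kazhdan and
Lusztig \cite{KL} classified these modules by realizing $\CH$ in the
equivariant $K$-theory of the Steinberg variety $Z$ of the complex dual
group $G$. In the form given by Chriss and Ginzburg \cite{CG} and by Lusztig
\cite{Lu98}, this realization is an algebra isomorphism
$\CH\cong K^{G\times\BBC^*}(Z)$.

Replacing the two flag varieties in the definition of $Z$ by partial flag
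varieties gives the generalized Steinberg varieties $\XIJ$ of \cite{DR04},
indexed by pairs of sets of simple reflections. At one end of the family is
$Z$, and at the other is the nilpotent cone $\FN$. Ostrik \cite{Os}
described $K^{G\times\BBC^*}(\FN)$ as a quotient of $\CH$, using a basis
theorem that he credits to Bezrukavnikov. Douglass and R\"ohrle
\cite[Theorem 2.1]{DR} then proved that for all $I$ and $J$, direct image
along $Z\to\XIJ$ induces an isomorphism
\[
C_{w_I}\CH C_{w_J}\cong K^{G\times\BBC^*}(\XIJ).
\]
There are also related results at the level of categories. Chen and Dhillon
\cite{CD} have proved parabolic versions of Bezrukavnikov's equivalence
\cite{Be}, and Dumanski and Krylov \cite{DK} have applied them to canonical
bases in $K$-theory. These require much heavier machinery and play no role
here.

The purpose of this paper is to give a simpler proof of the theorem of
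Douglass and R\"ohrle. Their argument filters both sides by double cosets in
the Weyl group and matches bases of the graded pieces. For this they need
the Bezrukavnikov--Ostrik basis for Levi subgroups, a straightening law in
$C_{w_I}\CH C_{w_J}$, left exactness of localization sequences (which brings
in $K_1$), and the leading term of each Bernstein basis element on the
strata of $Z$. We need none of these, because we work over the center of
$\CH$. Over this ring $C_{w_I}\CH C_{w_J}$ is torsion-free of finite rank,
so a surjection from it onto a module of the same rank is an isomorphism.
The two ranks are compared by elementary Galois theory.

Several steps adapt earlier ideas. The comparison map exists for the same
reason as in \cite[\S2.4]{Os} and \cite[\S6]{DR}, namely that
$\CO_{\BBP^1}(-1)$ has no cohomology, and Lemma~\ref{lem:ker} is a variant
of \cite[Lemma 4.1]{DR}. Our proof of surjectivity is a relative version of
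the d\'evissage over nilpotent orbits in \cite[\S2.2]{Os}, with flag bundles
in place of resolutions of orbit closures. The rank count uses two standard
tools, the polynomial representation of $\CH$ (see \cite{Lu85} and
\cite[Chapter 7]{CG}) and restriction to torus fixed points. All of these
steps are proved below. Besides Lusztig's isomorphism, which is part of the
statement, we quote only textbook facts about affine Hecke algebras,
coherent sheaves, and nilpotent elements. The filtered refinement in
\cite[Theorem 3.8]{DR} is a separate statement, which we neither use nor
reprove.

The theorem is stated in \S\ref{sec:main}. In \S\ref{sec:proof} it is
deduced from three propositions, and these are proved in
\S\ref{sec:ker}, \S\ref{sec:surj}, and \S\ref{sec:rank}.

\subsection{Notation and conventions}

Throughout, $G$ is a connected reductive group over $\BBC$ with simply
connected derived group, and $T\subseteq B$ are a maximal torus and a Borel
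subgroup. The roots of $B$ are positive, $W$ is the Weyl group, and $S$ is
its set of simple reflections. A subset $I\subseteq S$ determines a subgroup
$W_I$ with longest element $w_I$, and a parabolic subgroup
$P_I=L_IU_I\supseteq B$ with unipotent radical $U_I$ and Levi factor
$L_I\supseteq T$. Lie algebras are written in fraktur and the adjoint action
is written $gx$. For a group $H$ put $\overline H=H\times\BBC^*$. An element
$z\in\BBC^*$ acts on $\fg$ by $z^{-2}$ and acts trivially on each $G/P_I$.

Let $A=\BBZ[v,v^{-1}]$ be the representation ring of $\BBC^*$, and put
\[
\Theta=R(\Tbar)\quad\text{and}\quad R=R(\Gbar).
\]
Restriction to $\Tbar$ identifies $R(\Pbar_I)$ with $\Theta^{W_I}$, and in
particular $R$ with $\Theta^W$. For $\lambda$ in the character group $X(T)$,
let $\CL_\lambda$ be the equivariant line bundle on $G/B$ whose fibre at $B$
has weight $-\lambda$, and let $\theta_\lambda\in\Theta$ be the class of
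this fibre. The $\theta_\lambda$ form an $A$-basis of the domain $\Theta$.
The \emph{rank} of an $R$-module $M$ is $\rk M=\dim_F(F\otimes_RM)$, where
$F$ is the field of fractions of $R$.

We write $K^H(Y)$ for the Grothendieck group of $H$-equivariant coherent
sheaves on $Y$, and refer to \cite[Chapter 5]{CG} for its basic properties.
If $Y$ is closed and $H$-stable in $Y'$, then the sequence
\begin{equation}\label{eq:loc}
K^H(Y)\to K^H(Y')\to K^H(Y'\setminus Y)\to0
\end{equation}
is exact. Moreover, a bounded equivariant complex on $Y'$ whose cohomology
sheaves are coherent and supported on $Y$ has a class in $K^H(Y)$, namely
the alternating sum of the classes of these sheaves. This class is
compatible with proper direct images.

\section{Statement of the main theorem}\label{sec:main}

\subsection{Generalized Steinberg varieties}

Fix subsets $I$ and $J$ of $S$. With $\FN\subseteq\fg$ the nilpotent cone,
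put
\[
\XIJ=\{\,(x,gP_I,hP_J)\in\FN\times G/P_I\times G/P_J\mid
x\in g\fp_I\cap h\fp_J\,\}.
\]
The Steinberg variety is $Z=X^{\emptyset\emptyset}$, and
$\eta\colon Z\to\XIJ$ denotes the natural projection. It is proper and
$\Gbar$-equivariant.

Let $\FNt=\{\,(x,gB)\in\FN\times G/B\mid x\in g\fb\,\}$, let
$M_I=\fg\times G/P_I$, and let $\pi_I\colon\FNt\to M_I$ be the proper map
$(x,gB)\mapsto(x,gP_I)$. By repeating the coordinate $x$ we regard $Z$ and
$\XIJ$ as closed subvarieties of the smooth varieties $\FNt^2$ and
$M_I\times M_J$. Then $\eta$ is the restriction of $\pi=\pi_I\times\pi_J$,
and $Z=\pi^{-1}(\XIJ)$.

\subsection{Hecke algebras}

Let $\Wex=X(T)\rtimes W$, with its usual length function $\ell$. The
extended affine Hecke algebra $\CH$ is the $A$-algebra with basis
$\{T_w\mid w\in\Wex\}$ defined by the relations $T_wT_{w'}=T_{ww'}$ when
$\ell(ww')=\ell(w)+\ell(w')$, and $(T_s+1)(T_s-v^2)=0$ when $s$ is a simple
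reflection of the affine Weyl group. Thus $T_w\mapsto(-1)^{\ell(w)}$ defines
an $A$-algebra homomorphism $\sgn\colon\CH\to A$.

In Bernstein's presentation (see \cite[\S1]{Lu98}), $\Theta$ is a subalgebra
of $\CH$, the elements $T_w$ with $w\in W$ form a basis of $\CH$ as a left
$\Theta$-module, and
\begin{equation}\label{eq:bern}
T_sa=s(a)T_s+(v^2-1)\frac{a-s(a)}{1-\theta_{-\alpha}}
\qquad(a\in\Theta,\ s=s_\alpha\in S).
\end{equation}
Hence $R$ is central in $\CH$, and $\CH$ is a torsion-free $R$-module.

The Kazhdan--Lusztig element
$C_{w_I}=(-v)^{\ell(w_I)}\sum_{y\in W_I}(-v^{-2})^{\ell(y)}T_y$ satisfies
\begin{equation}\label{eq:C}
(T_s+1)C_{w_I}=C_{w_I}(T_s+1)=0\qquad(s\in I).
\end{equation}
Put $\CHIJ=C_{w_I}\CH C_{w_J}$, and let $\chi\colon\CH\to\CHIJ$ be the
$R$-linear surjection $h\mapsto C_{w_I}hC_{w_J}$.

\subsection{The isomorphism}

The group $\KG(Z)$ is an $R$-algebra under convolution,
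\[
[\CF]\star[\CG]=
\bigl[\bR(p_{13})_*(p_{12}^*\CF\otimes^{\bL}p_{23}^*\CG)\bigr],
\]
where the $p_{ij}\colon\FNt^3\to\FNt^2$ are the projections. For
$s=s_\alpha$ in $S$ put
\[
Z_s=\{\,(x,gB,hB)\in Z\mid gP_{\{s\}}=hP_{\{s\}},\ x\in g\fu_{\{s\}}\,\}.
\]
Forgetting either flag makes $Z_s$ a $\BBP^1$-bundle over
$D_s=G\times^B\fu_{\{s\}}$. Choose weights $\lambda'$, $\lambda''$ with sum
$-\alpha$ and with
$\langle\lambda',\check\alpha\rangle=\langle\lambda'',\check\alpha\rangle=-1$,
and let $\CA_s$ be the pullback of $\CL_{\lambda'}\boxtimes\CL_{\lambda''}$
to $Z_s$. This line bundle has degree $-1$ on the fibres of both maps
$Z_s\to D_s$.

Lusztig \cite[\S\S7.19--7.25 and Theorem 8.6]{Lu98} constructs an
isomorphism of $R$-algebras $\varphi\colon\CH\to\KG(Z)$ such that
$\varphi(\theta_\lambda)$ is the class of the pullback of $\CL_\lambda$ to
the diagonal copy of $\FNt$, and
\begin{equation}\label{eq:phi}
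\varphi(T_s+1)=-[\CA_s]\qquad(s\in S).
\end{equation}

\begin{theorem}[Douglass--R\"ohrle]\label{thm:main}
For all $I,J\subseteq S$ there is exactly one isomorphism of
$R(\Gbar)$-modules $\psi\colon\CHIJ\to\KG(\XIJ)$ that makes the following
square commute:
\[
\begin{CD}
\CH @>{\varphi}>> \KG(Z)\\
@V{\chi}VV @VV{\eta_*}V\\
\CHIJ @>{\psi}>> \KG(\XIJ).
\end{CD}
\]
\end{theorem}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

The following three propositions give, in turn, the existence, the
surjectivity, and the injectivity of $\psi$. Their proofs are independent of
one another.

\begin{proposition}\label{pro:factor}
The map $\eta_*\varphi$ vanishes on the kernel of $\chi$.
\end{proposition}

\begin{proposition}\label{pro:surj}
The map $\eta_*\colon\KG(Z)\to\KG(\XIJ)$ is surjective.
\end{proposition}

\begin{proposition}\label{pro:rank}
Let $n=[W:W_I]\,[W:W_J]$. Then $\rk\CHIJ\leq n\leq\rk\KG(\XIJ)$.
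\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\chi$ is onto, Proposition~\ref{pro:factor} gives a unique $R$-linear
map $\psi$ with $\psi\chi=\eta_*\varphi$. It is surjective by
Proposition~\ref{pro:surj}. By Proposition~\ref{pro:rank}, $F\otimes_R\psi$
maps a vector space of dimension at most $n$ onto one of dimension at least
$n$, so it is bijective. The kernel of $\psi$ is therefore a torsion
$R$-module. It is contained in the torsion-free module $\CH$, so it is zero.
\end{proof}

The proof of Lemma~\ref{lem:ker} below exhibits an $A$-basis of $\CHIJ$.
Applying $\psi$ recovers, up to signs, the standard basis of \cite[\S4]{DR}.

\begin{corollary}
The $A$-module $\KG(\XIJ)$ is free. A basis is given by the classes
$\eta_*\varphi(T_d)$, where $d$ runs over any set of representatives of
$W_I\backslash\Wex/W_J$.
\end{corollary}

\section{The kernel of \texorpdfstring{$\chi$}{chi}}\label{sec:ker}

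Since $\varphi$ is multiplicative, Proposition~\ref{pro:factor} follows at
once from \eqref{eq:phi} and the next two lemmas.

\begin{lemma}\label{lem:ker}
The kernel of $\chi$ is
$\CK=\sum_{s\in I}(T_s+1)\CH+\sum_{s\in J}\CH(T_s+1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, $\chi(\CK)=0$. If $w\in\Wex$ and $s\in I$, then one of
$T_w$ and $T_{sw}$ is $T_s$ times the other, so $T_{sw}\equiv-T_w$ modulo
$\CK$. Likewise $T_{ws}\equiv-T_w$ for $s\in J$. Thus $\CH/\CK$ is spanned
over $A$ by the $T_d$, where $d$ runs over representatives of
$W_I\backslash\Wex/W_J$. It suffices to show that the $\chi(T_d)$ are
linearly independent. The defining relations of $\CH$ show that $\chi(T_d)$
lies in the span of $\{T_w\mid w\in W_IdW_J\}$, so we need only check that
$\chi(T_d)\neq0$. This holds because $\sgn$ takes non-zero values in the
domain $A$ on each of $C_{w_I}$, $T_d$, and $C_{w_J}$.
\end{proof}

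\begin{lemma}\label{lem:van}
Let $\CF$ be a $\Gbar$-equivariant coherent sheaf on $Z$. Then
$\eta_*([\CF]\star[\CA_s])=0$ for $s\in J$, and
$\eta_*([\CA_s]\star[\CF])=0$ for $s\in I$.
\end{lemma}

\begin{proof}
The two assertions are symmetric, so let $s\in J$. The class
$\eta_*([\CF]\star[\CA_s])$ is represented by
$\bR(\pi p_{13})_*(p_{12}^*\CF\otimes^{\bL}p_{23}^*\CA_s)$, and we show that
this complex is acyclic. Both $\pi p_{13}$ and $p_{12}$ factor through
\[
f=\id\times\id\times\pi_J\colon\FNt^3\to\FNt^2\times M_J.
\]
In particular $p_{12}^*\CF=\bL f^*\CE$ with $\CE=\CF\boxtimes\CO_{M_J}$, and
the projection formula gives
\[
\bR f_*(p_{12}^*\CF\otimes^{\bL}p_{23}^*\CA_s)\cong
\CE\otimes^{\bL}\bR f_*(p_{23}^*\CA_s).
\]
Now $p_{23}^*\CA_s$ is a line bundle on $\FNt\times Z_s$. Because $s\in J$,
every point $(x,gB,hB)$ of $Z_s$ satisfies $hP_J=gP_J$. Hence the
restriction of $f$ to $\FNt\times Z_s$ factors through the $\BBP^1$-bundle
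$\FNt\times Z_s\to\FNt\times D_s$ that forgets $hB$. On each fibre our line
bundle is $\CO_{\BBP^1}(-1)$, which has no cohomology. Therefore
$\bR f_*(p_{23}^*\CA_s)=0$.
\end{proof}

\section{Surjectivity of the direct image}\label{sec:surj}

In this section we prove Proposition~\ref{pro:surj}. We use two facts about
a connected reductive complex group $L$ (see \cite[Chapter 3]{CM}). First,
$L$ has finitely many nilpotent orbits in $\fl$, and each is stable under
non-zero scalars. Second, if a nilpotent element $e$ is completed to an
$\mathfrak{sl}_2$-triple with neutral element $e_0$, then the eigenspaces of
$\ad e_0$ with non-negative eigenvalues span the Lie algebra of a parabolic
subgroup $Q_e$ that depends only on $e$. (For $e=0$, take $Q_e=L$.)

By construction, $e$ lies in the Lie algebra of the unipotent radical of
$Q_e$, and $Q_{le}=lQ_el^{-1}$ and $Q_{ce}=Q_e$ for $l\in L$ and
$c\in\BBC^*$. Since a parabolic subgroup is its own normalizer,
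\begin{equation}\label{eq:jm}
le\in\BBC^*e\quad\text{implies}\quad l\in Q_e.
\end{equation}

By a \emph{flag bundle} we mean a Zariski locally trivial fibration whose
fibre is a flag variety. For a nilpotent $L_I$-orbit $O\subseteq\fl_I$,
consider the locally closed, $\Gbar$-stable subvariety
\[
Y_O=\{\,(x,gP_I)\in M_I\mid g^{-1}x\in O+\fu_I\,\}.
\]

\begin{lemma}\label{lem:flag}
There is a closed, $\Gbar$-stable subvariety $\Yt_O$ of $\pi_I^{-1}(Y_O)$
such that $\pi_I\colon\Yt_O\to Y_O$ is a flag bundle.
\end{lemma}

\begin{proof}
Choose $e\in O$ so that the parabolic subgroup $Q_e$ of $L_I$ contains
$B\cap L_I$, and put $Q=Q_eU_I$. Then $B\subseteq Q\subseteq P_I$, and the
Lie algebra $\fn$ of the unipotent radical of $Q$ satisfies
$e+\fu_I\subseteq\fn\subseteq\fb$. The stabilizer of $e+\fu_I$ in $P_I$ is
$H=Z_{L_I}(e)U_I$, so
\[
Y_O\cong G\times^{P_I}(O+\fu_I)\cong G\times^H(e+\fu_I).
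\]
By \eqref{eq:jm}, $H\subseteq Q$. Hence there is a $G$-equivariant morphism
\[
\kappa\colon Y_O\to G/Q\quad\text{with}\quad
\kappa(x,gP_I)=gQ\ \text{ whenever }g^{-1}x\in e+\fu_I.
\]
Given $c\in\BBC^*$, write $ce=le$ with $l\in L_I$. Then
$\kappa(cx,gP_I)=glQ=gQ$, again by \eqref{eq:jm}. So $\kappa$ is
$\Gbar$-equivariant.

Let $\Yt_O\subseteq Y_O\times G/B$ be the pullback of the flag bundle
$G/B\to G/Q$ along $\kappa$. It is closed and $\Gbar$-stable. Each of its
points has the form $((x,gP_I),hB)$ with $g^{-1}x\in e+\fu_I$ and $h\in gQ$.
Thus $hP_I=gP_I$ and $h^{-1}x\in\fn\subseteq\fb$. The conditions $hP_I=gP_I$
and $h^{-1}x\in\fb$ define $\pi_I^{-1}(Y_O)$ as a closed subvariety of
$Y_O\times G/B$, so $\Yt_O\subseteq\pi_I^{-1}(Y_O)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:surj}]
As $O$ and $O'$ run over the nilpotent orbits in $\fl_I$ and $\fl_J$, the
subvarieties $\XIJ\cap(Y_O\times Y_{O'})$ partition $\XIJ$. List them as
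$Y_1,\dots,Y_m$ in order of non-decreasing $\dim O+\dim O'$. The boundary of
an orbit consists of orbits of smaller dimension, so
$X_k=Y_1\cup\dots\cup Y_k$ is closed for every $k$.

Restricting the flag bundle $\Yt_O\times\Yt_{O'}\to Y_O\times Y_{O'}$ to the
corresponding $Y_k$ gives a flag bundle $f\colon\Yt_k\to Y_k$, where $\Yt_k$
is closed and $\Gbar$-stable in $\eta^{-1}(Y_k)$. The map $f$ is flat, and
$\bR f_*\CO_{\Yt_k}=\CO_{Y_k}$ because the structure sheaf of a flag variety
has no higher cohomology. By the projection formula,
$\bR f_*f^*\CF\cong\CF$ for every equivariant coherent sheaf $\CF$ on $Y_k$.
Hence the right-hand vertical map is onto in the commutative diagram
\[
\begin{CD}
\KG(\eta^{-1}X_{k-1}) @>>> \KG(\eta^{-1}X_k) @>>> \KG(\eta^{-1}Y_k) @>>> 0\\
@VVV @VVV @VVV @.\\
\KG(X_{k-1}) @>>> \KG(X_k) @>>> \KG(Y_k) @>>> 0.
\end{CD}
\]
The rows are exact by \eqref{eq:loc}. By induction, starting from
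$X_0=\emptyset$, the middle vertical map is onto for every $k$. For $k=m$
this map is $\eta_*$.
\end{proof}

\section{Ranks over the center}\label{sec:rank}

It remains to prove Proposition~\ref{pro:rank}. Let $E$ be the field of
fractions of $\Theta$. Every element of $E$ can be written with a
$W$-invariant denominator, so $F\otimes_R\Theta^{W_I}=E^{W_I}$ for all $I$.
In particular, $F\otimes_R\Theta=E$ and $F=E^W$. Since $W$ acts faithfully,
$E/F$ is a Galois extension with group $W$. Hence
$\dim_FE^{W_I}=[W:W_I]$, the elements of $W$ are linearly independent over
$E$ in $\End_F(E)$, and the map
\begin{equation}\label{eq:galois}
E\otimes_FE\to\prod_{w\in W}E,\qquad a\otimes b\mapsto(a\,w(b))_{w\in W},
\end{equation}
is bijective.

\subsection{The upper bound for the Hecke algebra}

Let $\CH_S$ be the span over $A$ of $\{T_w\mid w\in W\}$. The $\CH$-module
$\CH\otimes_{\CH_S}\sgn$ is free of rank one over $\Theta$. Tensoring it
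with $F$ gives a homomorphism of $R$-algebras $\tau\colon\CH\to\End_F(E)$,
under which $\Theta$ acts by multiplication. By \eqref{eq:bern},
\begin{equation}\label{eq:dl}
\tau(T_s+1)=\frac{v^2-\theta_{-\alpha}}{1-\theta_{-\alpha}}\,(1-s)
\qquad(s=s_\alpha\in S).
\end{equation}
Multiplying along a reduced expression for $w\in W$, we find that
\[
\tau(T_w)\in E^\times w+\sum_{\ell(y)<\ell(w)}Ey.
\]
So the $\tau(T_w)$ are linearly independent over $E$, and $\tau$ is
injective.

By \eqref{eq:C} and \eqref{eq:dl}, the image of $\tau(C_{w_I})$ lies in
$E^{W_I}$, and the image of $\tau(C_{w_J})$ lies in $E^{W_J}$. Now $\tau$
embeds $\CHIJ$ in the vector space $\tau(C_{w_I})\End_F(E)\,\tau(C_{w_J})$,
whose dimension is the product of the dimensions of these two images.
Therefore $\rk\CHIJ\leq n$.

\subsection{The lower bound for the \texorpdfstring{$K$}{K}-group}

Put $\CP=G/P_I\times G/P_J$, so that there are closed embeddings
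$\{0\}\times\CP\subseteq\XIJ\subseteq\fg\times\CP$. A representation of
$\Pbar_I$ and a representation of $\Pbar_J$ induce equivariant vector
bundles on $G/P_I$ and $G/P_J$. Placing their external tensor product on
$\{0\}\times\CP$ defines an $R$-linear map
\[
\sigma\colon\Theta^{W_I}\otimes_R\Theta^{W_J}\to\KG(\XIJ).
\]
For $w\in W$, let $\rho_w\colon\KG(\XIJ)\to\Theta$ be the $R$-linear map
given by direct image to the smooth variety $\fg\times\CP$, followed by
derived restriction to the $\Tbar$-fixed point $(0,P_I,wP_J)$. The Koszul
resolution of the origin in $\fg$ gives
\[
\rho_w\sigma(a\otimes b)=\delta\,a\,w(b),\quad\text{where}\quad
\delta=\sum_i(-1)^i[\Lambda^i\fg^*]\in\Theta.
\]
Here $\delta\neq0$, because $\BBC^*$ acts on different exterior powers by
different characters. After tensoring with $F$, the map
$(\rho_w\sigma)_{w\in W}$ is therefore a non-zero multiple of the
restriction of \eqref{eq:galois} to $E^{W_I}\otimes_FE^{W_J}$. It follows
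that $F\otimes_R\sigma$ is injective, and so
\[
\rk\KG(\XIJ)\geq\dim_F\bigl(E^{W_I}\otimes_FE^{W_J}\bigr)=n.
\]
This proves Proposition~\ref{pro:rank}, and with it Theorem~\ref{thm:main}.
\qed

\end{document}
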